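\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\KK{{\mathbb K}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\sig{\sigma}
\newcommand\ka{\kappa}
\newcommand\hf{\mathfrak h}
\newcommand\pf{\mathfrak p}
\newcommand\qf{\mathfrak q}
\newcommand\af{\mathfrak a}
\newcommand\cf{\mathfrak c}
\newcommand\Abar{\overline A}
\newcommand\Bbar{\overline B}
\DeclareMathOperator\Fract{Fract}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Pspec{P{.}Spec}
\DeclareMathOperator\hgt{ht}
\DeclareMathOperator\gr{gr}
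\DeclareMathOperator\ini{in}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Lie{Lie}

\begin{document}

\title{Poisson catenarity in iterated Poisson polynomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodearl and Launois showed that Poisson nilpotent algebras have catenary Poisson prime spectra. We remove both the torus action and the local nilpotence from their theorem. An iterated Poisson polynomial algebra with diagonal derivations $\sig_k$ and relations $[\sig_k,\de_k]=\la_k\de_k$ has a catenary Poisson prime spectrum, provided that $\de_k$ is locally finite whenever $\la_k=0$. Examples show that none of these three hypotheses can be omitted. The same conclusion holds when, for each $k$, the derivations $\sig_k$ and $\de_k$ are locally finite and span a Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns chains of Poisson prime ideals in iterated Poisson polynomial algebras. The Poisson prime spectrum $\Pspec R$ of a Poisson algebra $R$ is \emph{catenary} if any two saturated chains in it with the same endpoints have equal length. Goodearl and Launois \cite[Theorem 1.2]{GL2} proved this for the Poisson nilpotent algebras of Goodearl and Yakimov \cite{GY}. They also gave an iterated Poisson polynomial algebra for which it fails.

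Other results on Poisson spectra need fewer hypotheses. The finiteness theorem and the Poisson Dixmier--Moeglin equivalence of \cite[Theorem 1.7, Corollary 1.8]{GL1} do not require local nilpotence. The deleting derivations algorithm of Launois and Lecoutre \cite{LL} does not require a torus. We establish catenarity for a class that contains the algebras of both papers (in characteristic zero), and in which zero eigenvalues are also allowed.

\subsection{Iterated Poisson polynomial algebras}
We consider Poisson algebras
\begin{equation}\label{iter}
R=\KK[x_1]_p[x_2;\sig_2,\de_2]_p\cdots[x_N;\sig_N,\de_N]_p .
\end{equation}
Thus $\sig_k$ and $\de_k$ are derivations of $R_{k-1}:=\KK[x_1,\dots,x_{k-1}]$, and $\{x_k,a\}=\sig_k(a)x_k+\de_k(a)$ for $a\in R_{k-1}$. We call a derivation \emph{diagonal} if it sends each generator $x_i$ of its domain into $\KK x_i$. It is \emph{locally finite} if every element lies in a finite-dimensional stable subspace.

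The algebra $R$ is \emph{Poisson nilpotent} if a torus $\mathcal H$ acts rationally on $R$ by Poisson automorphisms, with the $x_i$ as eigenvectors, so that
\begin{itemize}
\item each $\sig_k$ is the restriction of some $h_k\in\Lie\mathcal H$;
\item the eigenvalue $\la_k$ of $h_k$ on $x_k$ is nonzero;
\item each $\de_k$ is locally nilpotent.
\end{itemize}
The first condition implies that $\sig_k$ is diagonal and that $[\sig_k,\de_k]=\la_k\de_k$.

Our main result is the following.

\begin{theorem}\label{main}
Let $R$ be as in \eqref{iter}, and assume one of the following.
\begin{enumerate}
\item[\rm(a)] For each $k$, the derivation $\sig_k$ is diagonal, $[\sig_k,\de_k]=\la_k\de_k$ for some $\la_k\in\KK$, and $\de_k$ is locally finite if $\la_k=0$.
\item[\rm(b)] For each $k$, the derivations $\sig_k$ and $\de_k$ are locally finite, and $[\sig_k,\de_k]\in\KK\sig_k+\KK\de_k$.
\end{enumerate}
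Then every saturated chain in $\Pspec R$ is saturated in $\Spec R$. In particular, $\Pspec R$ is catenary, and the height of a Poisson prime ideal in $\Pspec R$ equals its ordinary height.
\end{theorem}

In part (a), nothing further is asked of $\de_k$ when $\la_k\ne0$. Part (b) puts Poisson nilpotent algebras in one class with Poisson--Weyl algebras and symmetric algebras of solvable Lie algebras. (For the latter, catenarity is an easy consequence of Lie's theorem.) Examples \ref{ex.BS} and \ref{ex.cone} show that no hypothesis in (a) or (b) can simply be deleted. In particular, local finiteness of all the derivations does not suffice. Both parts follow from Theorem \ref{general}, which also covers non-polynomial algebras.

We keep the outline of \cite{GL2}: separate Poisson primes by suitable elements, reduce to stable primes, and induct on the number of variables. Poisson-normal elements need not exist in our generality (Example \ref{ex.cusp}), so we use elements that become Poisson-normal in the normalization. The Poisson Cauchon map used in \cite{GL2} depends on local nilpotence. In its place we prove that $\de_k$ is inner on the quotient field whenever $\la_k\neq0$, and that the element inducing it has at most one polar divisor. The last statement, Theorem \ref{onepole}, is the heart of the paper.

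\subsection{Notation and conventions}
The base field $\KK$ has characteristic zero. Algebras are commutative and unital, derivations are $\KK$-linear, and \emph{affine} means finitely generated. In Sections \ref{sec.back}--\ref{sec.step} we take $\KK$ to be algebraically closed, although the examples work over any $\KK$. This restriction is removed in Section \ref{sec.main}.

\section{Background and basics}\label{sec.back}

Let $A$ be a Poisson algebra, and write $H_r:=\{r,-\}$ for $r\in A$. A \emph{Poisson derivation} is a derivation of both the product and the bracket. If $\sig$ is one, a \emph{Poisson $\sig$-derivation} is a derivation $\de$ such that
\begin{equation}\label{skew}
\de\{a,b\}=\{\de a,b\}+\{a,\de b\}+\sig(a)\de(b)-\de(a)\sig(b)\qquad\forall\,a,b\in A.
\end{equation}
These are exactly the conditions under which $\{X,a\}=\sig(a)X+\de(a)$ extends the bracket to $A[X]$ \cite[Theorem 1.1]{Oh}. The resulting Poisson algebra is $A[X;\sig,\de]_p$. Applying $h$ to the formula for $\{X,a\}$ gives the next lemma.

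\begin{lemma}\label{extend}
Let $\la,\mu\in\KK$, and let $h$ be the derivation of $A[X;\sig,\de]_p$ that extends $\sig$ and satisfies $h(X)=\la X-\mu$. Then $h$ is a Poisson derivation if and only if $[\sig,\de]=\la\de+\mu\sig$.
\end{lemma}

For a nonzero element $c$ of a Poisson field, $\partial_c:=c^{-1}H_c$ is a Poisson derivation, and $\partial_{cc'}=\partial_c+\partial_{c'}$. If $\theta$ is a Poisson derivation, then $[\theta,\partial_c]=H_{\theta(c)/c}$. So $\theta$ commutes with $\partial_c$ whenever $c$ is a $\theta$-eigenvector.

The set $\Pspec A$ consists of the prime ideals that are Poisson ideals. We often use the fact that, in a noetherian algebra, the primes minimal over an ideal stable under a derivation are again stable \cite[\S3.3]{Dix}. In particular, primes minimal over a Poisson ideal are Poisson.

For an affine domain $B$, we write $\Bbar$ for its normalization in $\Fract B$.

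\begin{lemma}\label{normalization}
Let $B$ be an affine domain.

{\rm(a)} \cite{Se}, \cite[Theorem 1.5]{Ka} Every derivation of $B$, and every Poisson bracket on $B$, extends to $\Bbar$.

{\rm(b)} The conductor $\cf:=\{c\in B\mid c\Bbar\subseteq B\}$ is a nonzero ideal of both $B$ and $\Bbar$. It is stable under all derivations of $B$.

{\rm(c)} A locally finite {\rm(}resp., locally nilpotent{\rm)} derivation of $B$ remains so on $\Bbar$.
\end{lemma}

\begin{proof}
Stability in (b) follows from (a) and the Leibniz rule. In (c), the ideal $\cf$ contains an eigenvector $c$, and $\Bbar\subseteq c^{-1}B$.
\end{proof}

\begin{definition}
A \emph{valuation} on a field $F\supseteq\KK$ will mean a valuation $v:F^*\to\ZZ$ that vanishes on $\KK^*$. It need not be surjective. A derivation $D$ of $F$ has \emph{order $\ge r$} if $v(Df)\ge v(f)+r$ for all $f$. If $F$ is a Poisson field, we call $v$ a \emph{Poisson valuation} if every $\partial_f$ has order $\ge0$, that is, $v(\{f,g\})\ge v(f)+v(g)$. These are the $0$-valuations of \cite{HTWZ}.

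We write $\gr F$ for the associated graded algebra of $v$, and $\ini(f)$ for the initial form of $f$. A derivation of order $\ge0$ induces a derivation of $\gr F$, denoted by the same letter. If $v$ is Poisson, then $\gr F$ inherits a Poisson bracket of degree zero.
\end{definition}

Let $v$ be the valuation of a height one prime $\qf$ of $\Bbar$. A derivation of $\Bbar$ has order $\ge-1$, and it has order $\ge0$ exactly when it stabilizes $\qf$. Every derivation of $\Fract B$ has a nonzero multiple preserving $\Bbar$, so its order is bounded below. If $B$ is a Poisson algebra, then $v$ is Poisson exactly when $\qf$ is Poisson. Indeed, $\{f,g\}/fg$ is alternating and takes products to sums in each variable, so it can be tested on units and a uniformizer.

\section{Poisson catenarity}

We begin with examples that delimit Theorem \ref{main}. We then give a sufficient condition for catenarity, and reduce its verification to stable primes.

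\begin{example}\label{ex.BS}
Let $A=\KK[x,y,z]$ with zero bracket, and let $D=2yz\frac{\partial}{\partial x}+(x+y^2)\frac{\partial}{\partial y}$. Bell and Sigurdsson \cite[Example 2.10]{BS} showed that no $D$-stable prime lies strictly between $0$ and $(x,y)$. It is deduced in \cite[Example 3.1]{GL2} that $\Pspec A[w;0,D]_p$ is not catenary. So the condition of local finiteness on $\de_k$ cannot be dropped from (a) or (b).

The spectrum of $R=A[w;D,0]_p$ is not catenary either. Suppose that a Poisson prime $Q$ lies strictly between $0$ and $Rx+Ry$. As $w\notin Q$, the prime $Q\cap A$ is $D$-stable, and so it is zero. Hence $Q$ generates an ideal $(p)$ of $(\Fract A)[w]$ with $p$ irreducible. Since $p$ divides $\{p,x\}=2yzw\,dp/dw$, we obtain $w\in Q$, which is absurd. Thus
$$0<(x,y)<(x,y,z)\qquad\text{and}\qquad 0<(z)<(x,z)<(x,y,z)$$
are saturated chains in $\Pspec R$. So the hypotheses on $\sig_k$ cannot be dropped.
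\end{example}

\begin{example}\label{ex.cone}
Let $R=\KK[w,y,x,z]$, with $w$ Poisson central and
$$\{x,y\}=xy,\qquad\{y,z\}=yz,\qquad\{z,x\}=-2wy(y-1).$$
This is $y$ times the Jacobian bracket over $\KK[w]$ of $C=xz-w(y-1)^2$, so $C$ is Poisson central. We have
$$R=\KK[w]_p[y;0,0]_p\bigl[x;y\tfrac{\partial}{\partial y},0\bigr]_p\bigl[z;-y\tfrac{\partial}{\partial y},-2wy(y-1)\tfrac{\partial}{\partial x}\bigr]_p .$$
Every $\sig_k$ is diagonal and every $\de_k$ is locally nilpotent. Put $M=(w,x,y-1,z)$, and consider the chains of Poisson primes
$$0<(w)<(w,x)<(w,x,z)<M,\qquad 0<(C)<(x,y-1,z)<M .$$
Both are saturated. The only step to check is $(C)<(x,y-1,z)$. If a Poisson prime $Q$ lay strictly between these, then $R/Q$ would have dimension $2$ and contain the transcendental Poisson central element $w$. Its bracket would therefore vanish. As $w,y\notin Q$, this would force $x,z,y-1\in Q$. So $\Pspec R$ is not catenary, and the conditions on $[\sig_k,\de_k]$ cannot be dropped.
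\end{example}

Recall that $c\in B$ is \emph{Poisson-normal} if $Bc$ is a Poisson ideal. We need a weaker notion.

\begin{definition}
A nonzero element $c$ of an affine Poisson domain $B$ is \emph{quasinormal} if $\sqrt{Bc}$ is a Poisson ideal. An affine Poisson algebra $R$ has \emph{quasinormal separation} if, for all $P\subsetneq Q$ in $\Pspec R$, the ideal $Q/P$ contains a quasinormal element of $R/P$.
\end{definition}

Quasinormal separation passes to Poisson factor algebras. A quasinormal element stays quasinormal modulo any Poisson prime not containing it, and products of quasinormal elements are quasinormal. An ideal contains a product of the primes minimal over it. Hence, in a domain with quasinormal separation, every nonzero Poisson ideal contains a quasinormal element.

\begin{lemma}\label{quasi}
For a nonzero element $c$ of an affine Poisson domain $B$, the following are equivalent: {\rm(i)} $c$ is quasinormal; {\rm(ii)} every height one prime of $\Bbar$ containing $c$ is Poisson; {\rm(iii)} $\partial_c(\Bbar)\subseteq\Bbar$.
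\end{lemma}

\begin{proof}
Assume (i), and let $\qf$ be as in (ii). The prime $\pf=\qf\cap B$ has height one and contains $c$, so it is Poisson. As $\qf$ is minimal over $\pf\Bbar$, it is stable under $H_b$ for $b\in B$. Let $u$ be a uniformizer of $\Bbar_\qf$. Since $H_u(u)=0$, the map $H_u$ induces a derivation of the residue field. This derivation vanishes on $B/\pf$, over which the residue field is algebraic. So it is zero, and (ii) follows.

Condition (ii) implies (iii), because $\Bbar$ is the intersection of its localizations at height one primes. Condition (iii) implies (i), because $\sqrt{Bc}=B\cap\sqrt{\Bbar c}$.
\end{proof}

The next statement is the counterpart of \cite[Theorem 3.3]{GL2}.

\begin{theorem}\label{heightone}
Suppose that $R$ has quasinormal separation, and let $P\subsetneq Q$ in $\Pspec R$. Then there is a Poisson prime $P'$ with $P\subset P'\subseteq Q$ and $\hgt(P'/P)=1$.
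\end{theorem}

\begin{proof}
Choose $c\in Q$ that is quasinormal modulo $P$, and a prime $P'\subseteq Q$ minimal over $P+Rc$. Then $P'$ is Poisson, and the Principal Ideal Theorem gives its height over $P$.
\end{proof}

We shall need quasinormal elements that are also eigenvectors.

\begin{lemma}\label{eigen}
Let $B$ be an affine Poisson domain, $\sig$ a Poisson derivation, and $\de$ a locally finite Poisson $\sig$-derivation with $[\sig,\de]=\mu\sig$ for some $\mu\in\KK$. Let $a$ be a quasinormal $\sig$-eigenvector. Then the span $W$ of the elements $\de^n(a)$ contains a quasinormal element that is an eigenvector for both $\sig$ and $\de$.
\end{lemma}

\begin{proof}
Write $\sig(a)=\eta a$. Then $\sig(p(\de)a)=\eta\,p(\de+\mu)a$ for every polynomial $p$. Taking for $p$ the minimal polynomial of $\de|_W$ shows that $\eta\mu=0$. Hence $\sig$ acts on $W$ as the scalar $\eta$.

Let $\mathcal E\subseteq\Bbar[[t]]$ be the free $\Bbar$-module on the monomials $t^se^{\nu t}$, for $s\ge0$ and $\nu\in\KK$. Extend the bracket, $\sig$ and $\de$ to the algebra $\mathcal E$ coefficientwise. By Lemma \ref{normalization}(c), $g:=\exp(t\de)$ is an algebra automorphism of $\mathcal E$. Put $\beta(f,r):=\sig(f)\de(r)-\de(f)\sig(r)$, so that
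$$\de\beta(f,r)=\beta(\de f,r)+\beta(f,\de r)-\mu\beta(f,r).$$
For $f,r\in\Bbar$, this gives $g^{-1}\beta(gf,gr)=e^{\mu t}\beta(f,r)$. By \eqref{skew}, the same expression is the $t$-derivative of $-g^{-1}\{gf,gr\}$. Integrating, we obtain
$$g\{f,r\}=\{gf,gr\}+\phi\,\beta(gf,gr)\qquad\forall\,f,r\in\mathcal E,$$
where $\phi=t$ if $\mu=0$, and $\phi=(1-e^{-\mu t})/\mu$ otherwise.

Choose a total order on the torsionfree group $(\KK,+)$ with $\mu\ge0$, and order the monomials lexicographically by $(\nu,s)$. Let $b\,t^se^{\nu t}$ be the leading term of $ga$. Then $b\in W$ and $\de(b)=\nu b$. For $r\in\Bbar$, Lemma \ref{quasi} gives $\{a,g^{-1}r\}\in a\mathcal E$. Applying $g$ and using $\sig(ga)=\eta\,ga$, we find that
$$M:=\{ga,r\}-\phi\,\sig(r)\,(\de-\nu)(ga)\in(ga)\mathcal E .$$
Now $\de(ga)$ is the $t$-derivative of $ga$. So $M$ involves no monomial above $t^se^{\nu t}$. The coefficient of that monomial in $M$ is $\{b,r\}-sb\sig(r)$ if $\mu=0$, and $\{b,r\}$ otherwise. Leading terms multiply, so this coefficient lies in $b\Bbar$. Thus $\{b,r\}\in b\Bbar$, and $b$ is quasinormal.
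\end{proof}

\begin{corollary}\label{eigen2}
Let $\hf$ be a finite-dimensional space of commuting, locally finite Poisson derivations of an affine Poisson domain. If an $\hf$-stable ideal contains a quasinormal element, then it contains a quasinormal $\hf$-eigenvector.
\end{corollary}

\begin{proof}
Apply Lemma \ref{eigen}, with $\sig=0$, to the members of a basis of $\hf$ in turn.
\end{proof}

For torus actions and Poisson-normal elements, the following reduction is \cite[Theorem 3.13]{GL2}, where it is derived from the stratification of \cite{Go}. We give a direct argument that also handles unipotent actions.

\begin{theorem}\label{reduction}
Let $h$ be a locally finite Poisson derivation of an affine Poisson algebra $R$. Suppose that $Q/P$ contains a quasinormal element of $R/P$ whenever $P\subsetneq Q$ are $h$-stable Poisson primes. Then $R$ has quasinormal separation.
\end{theorem}

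\begin{proof}
The generalized eigenspaces of $h$ grade $R$ by a free abelian group of finite rank. The nilpotent part of $h$ is a Poisson derivation preserving this grading. So a group $\mathbb G_m^r\times\mathbb G_a$ acts rationally on $R$ by Poisson automorphisms, and its stable ideals are $h$-stable. We remove the factors one at a time. Thus let $G=G'\times G_1$, with $G_1=\mathbb G_m$ or $\mathbb G_a$, and assume the separation condition for $G$-stable Poisson primes. We verify it for $G'$-stable Poisson primes $P\subsetneq Q$.

Write $\KK[G_1]=\KK[t^{\pm1}]$ or $\KK[t]$, and let $t_0\in\{1,0\}$ be the value of $t$ at the identity. The action gives a $G$-equivariant Poisson homomorphism
$$\varphi_Q:R\longrightarrow(R/Q)\otimes\KK[G_1],$$
where $t$ is Poisson central, $G'$ acts on the first factor, and $G_1$ acts on the second. Its kernel is a $G$-stable Poisson prime, and is the largest $G_1$-stable ideal inside $Q$. The same applies to $P$. After factoring out $\ker\varphi_P$, we may assume that $R$ is a domain and that $P$ contains no nonzero $G_1$-stable ideal. Every nonzero $G$-stable Poisson ideal now contains a quasinormal element, since the primes minimal over it are $G$-stable.

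If $\ker\varphi_Q\ne0$, Corollary \ref{eigen2} gives a quasinormal $G_1$-eigenvector $c\in\ker\varphi_Q$. Then $c\in Q\setminus P$, and we are done.

Suppose that $\varphi_Q$ is injective. Then $\dim R\le\dim R/Q+1$. Hence $P=0$, and $t$ is algebraic over $\Fract R$. Let $p=T^n+z_1T^{n-1}+\dots+z_n$ be its minimal polynomial. Applying $H_r$ to $p(t)=0$, for $r\in R$, shows that the $z_i$ are Poisson central. Since $G$ acts on $t$ by affine substitutions, the span of $1,z_1,\dots,z_n$ is $G$-stable. Therefore $\{r\in R\mid rz_i\in R\text{ for all }i\}$ is a nonzero $G$-stable Poisson ideal. Choose a quasinormal element $c$ in it, and put $a:=cp(t_0)\in R$.

We have $a\ne0$, since $p$ is irreducible and $t\ne t_0$. Evaluating the relation $cp(t)=0$ at $t=t_0$ gives $a\in Q$. Finally, $\partial_a=\partial_c$, so $a$ is quasinormal.
\end{proof}

\section{A construction of quasinormal elements}\label{sec.constr}

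\subsection{Basic assumptions}
In this section, $A$ is an affine Poisson domain with quotient field $F$. We fix a Poisson derivation $\sig$ and a Poisson $\sig$-derivation $\de$ of $A$ such that
$$[\sig,\de]=\la\de,\qquad\la\in\KK^* .$$
No finiteness condition is imposed on $\de$.

\subsection{Inner derivations and poles}
For $d\in F$, put $\de_d:=H_d-d\sig$. This is a Poisson $\sig$-derivation of $F$, and
$$[\sig,\de_d]=\de_{\sig(d)},\qquad\de_d(d)=-\sig(d)d .$$
An element $d$ as in the next proposition is constructed in \cite[Proposition 1.3]{GL1} and \cite[Proposition 5.3]{GL2} under the assumption that $F[X;\sig,\de]_p$ has a proper nonzero stable Poisson ideal. It turns out that $d$ always exists.

\begin{proposition}\label{inner}
There is a unique $d\in F$ such that $\de=\de_d$ and $\sig(d)=\la d$. It satisfies $\de(d)=-\la d^2$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the $F$-span of the derivations $H_r$, for $r\in F$. Suppose first that $\sig\notin\mathcal D$. Choose a K\"ahler differential $\alpha=\sum f_i\,\mathrm dg_i$ with $\alpha(\mathcal D)=0$ and $\alpha(\sig)=1$. Its exterior derivative
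\begin{align*}
\omega(D,D')&=\sum\bigl(D(f_i)D'(g_i)-D'(f_i)D(g_i)\bigr)\\
&=D\alpha(D')-D'\alpha(D)-\alpha([D,D'])
\end{align*}
is $F$-bilinear, and vanishes on $\mathcal D\times\mathcal D$. By \eqref{skew}, we have $[\de,H_r]=H_{\de(r)}+\sig(r)\de-\de(r)\sig$. With $d:=-\alpha(\de)$, this yields
\begin{equation}\label{omega}
\omega(H_r,\de)=\de_d(r)-\de(r)\qquad\forall\,r\in F.
\end{equation}
The first formula for $\omega$ now shows that $\de':=\de-\de_d$ lies in $\mathcal D$. Equation \eqref{omega} is valid for any Poisson $\sig$-derivation. Applied to $\de'$, it gives $-\de'(r)=\omega(H_r,\de')=0$. Thus $\de=\de_d$.

Now suppose that $\sig=\sum f_iH_{g_i}$. Then $\sum f_i\sig(g_i)=0$ by antisymmetry. Form the Poisson field $F(w)$ with $\{w,a\}=\sig(a)$ for $a\in F$, and set $\sig(w)=-\la$ and $\de(w)=0$. Then $\sig$ is still a Poisson derivation. Condition \eqref{skew} also persists, since for the pair $(w,a)$ it reads $\de\sig(a)=\sig\de(a)-\la\de(a)$. The differential $\alpha=\la^{-1}(\sum f_i\,\mathrm dg_i-\mathrm dw)$ kills $H_w$ and all $H_a$, and $\alpha(\sig)=1$. The first case gives $\de=\de_d$ with $d=-\alpha(\de)$, and this element lies in $F$.

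In either case, $u:=\sig(d)-\la d$ satisfies $\de_u=0$. Evaluating $\de_u$ at $u$ gives $\sig(u)=0$. Replacing $d$ by $d+u/\la$, we obtain $\sig(d)=\la d$. The difference $u'$ of two solutions satisfies $0=\de_{u'}(u')=-\la u'^2$, which proves uniqueness. Finally, $\de(d)=\de_d(d)=-\la d^2$.
\end{proof}

A \emph{pole} of $d$ is a height one prime of $\Abar$ whose valuation $v$ satisfies $v(d)<0$. We also call $v$ itself a pole.

\begin{lemma}\label{pole}
A pole $v$ of $d$ is a Poisson valuation for which $\sig$ has order $\ge0$. Moreover, $v(d)=-1$, and $\partial_d-\sig=d^{-1}\de$ satisfies
\begin{equation}\label{euler}
v\bigl(d^{-1}\de(f)-\la v(f)f\bigr)>v(f)\qquad\forall\,f\in F^* .
\end{equation}
\end{lemma}

\begin{proof}
The ideal $\{f\in\Abar\mid fd\in\Abar\}$ is $\sig$-stable. It is Poisson because $\{d,\Abar\}\subseteq\Abar+\Abar d$. A pole is minimal over this ideal, which proves the first assertion. Put $u=1/d$, so that $\de(u)=\la$. Since $\de$ has order $\ge-1$, we get $v(u)=1$. If $f=u^nf_0$ with $v(f_0)=0$, then $u\de(f)=n\la f+u^{n+1}\de(f_0)$.
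\end{proof}

\begin{lemma}\label{nilpole}
If $\de$ is locally nilpotent, then $d$ has at most one pole.
\end{lemma}

\begin{proof}
We may assume that $d\ne0$. The element $t=1/(\la d)$ satisfies $\de(t)=1$. Let $F_0$ be the kernel of $\de$ on $F$. Local nilpotence gives $A\subseteq F_0[t]$, so $F=F_0(t)$. By Lemma \ref{pole}, a pole vanishes on $F_0^*$ and takes the value $1$ at $t$. It is therefore the $t$-adic valuation.
\end{proof}

\subsection{The construction}
Let $R=A[X;\sig,\de]_p$ and $Y:=X-d$. Then $F[X]=F[Y;\sig,0]_p$, and
\begin{equation}\label{dY}
\partial_Y|_F=\sig,\qquad\partial_Y(X)=\la d .
\end{equation}
The element $c$ below replaces the Poisson-normal element obtained from the Poisson Cauchon map in \cite[Theorem 4.7]{GY} and \cite[Proposition 4.3]{GL2}.

\begin{proposition}\label{construct}
Assume that $d$ has at most one pole, and let $a\in A$ be a quasinormal $\sig$-eigenvector. Put $s:=v(a)$ if $d$ has a pole $v$, and $s:=0$ otherwise. Let $c:=a(X-d)^s$.

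{\rm(a)} Every $\de$-stable ideal of $\Abar$ containing $a$ contains the coefficients of $c$.

{\rm(b)} The derivation $\partial_c$ preserves $\overline R=\Abar[X]$.

{\rm(c)} The element $a$ is quasinormal in the Poisson subalgebra $A[d]$ of $F$.
\end{proposition}

\begin{proof}
We first show that
$$b:=\de(a)/a-\la sd\in\Abar .$$
At the pole, $b$ is regular by \eqref{euler}. Let $\qf$ be any other height one prime, so that $d\in\Abar_\qf$. If $a\notin\qf$, then clearly $b\in\Abar_\qf$. If $a\in\qf$, then $\qf$ is Poisson and $\sig$-stable. So $\de=H_d-d\sig$ stabilizes $\qf\Abar_\qf$, and again $b\in\Abar_\qf$.

(a) We have $\de(ad^i)=b\,ad^i+\la(s-i)\,ad^{i+1}$. By induction, such an ideal contains $ad^i$ for $0\le i\le s$.

(b) Write $\sig(a)=\eta a$. Then $\partial_a(X)=-\eta X-b-\la sd$. By \eqref{dY}, we get $\partial_c(X)=-\eta X-b$, while $\partial_c=\partial_a+s\sig$ on $\Abar$.

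(c) We have $\partial_a(d)=-\eta d-\de(a)/a=-(\eta+\la s)d-b$. So $\partial_a$ preserves $\Abar[d]$. It therefore preserves the normalization of $\Abar[d]$, which is also that of $A[d]$. Now apply Lemma \ref{quasi}.
\end{proof}

\section{Uniqueness of the pole}\label{sec.pole}

\subsection{Basic assumptions}\label{tower}
Let $B$ be a Poisson domain with generators $x_1,\dots,x_m$. Put $B_j:=\KK[x_1,\dots,x_j]$ and $F_j:=\Fract B_j$. We assume the following for each $j$.
\begin{itemize}
\item $B_j$ is a Poisson subalgebra with quasinormal separation, and $\{x_j,B_{j-1}\}\subseteq B_{j-1}+B_{j-1}x_j$.
\item If $x_j$ is transcendental over $F_{j-1}$, then $B_j=B_{j-1}[x_j;\sig_j,\de_j]_p$, where $\sig_j$ is diagonal and $[\sig_j,\de_j]=\la_j\de_j$ for some $\la_j\in\KK$.
\end{itemize}
We also fix a diagonal Poisson derivation $\sig$ of $B$, and a Poisson $\sig$-derivation $\de$ of $B$ with $[\sig,\de]=\la\de$ and $\la\ne0$. Let $d\in F_m$ be given by Proposition \ref{inner}.

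\begin{theorem}\label{onepole}
The element $d$ has at most one pole.
\end{theorem}

We shall show that every pole is defined by a grading of one fixed localization of $B$. Two such gradings can then be compared using the antisymmetry of the bracket.

\subsection{Localizations}
Put $\hf_m:=\KK\sig$. Going downwards, let $\hf_{j-1}$ be spanned by the restrictions to $B_{j-1}$ of the members of $\hf_j$, together with $\sig_j$ if $x_j$ is transcendental over $F_{j-1}$. Each $\hf_j$ consists of diagonal, hence commuting, Poisson derivations of $B_j$.

Let $S_j$ be the set of quasinormal $\hf_j$-eigenvectors of $B_j$. Let $U_j$ be the localization of $B_j$ at $S_1\cup\dots\cup S_j$, with $U_0=\KK$, and put $V_j:=U_{j-1}[x_j]$. Then $V_j$ is a localization of $B_j$, and $U_j=V_j[S_j^{-1}]$.

\begin{lemma}\label{denom}
Let $\rho\in F_j$ be an $\hf_j$-eigenvector. If $\{\rho,B_j\}\subseteq U_j+U_j\rho$, then $\rho\in U_j$. In particular, if $\partial_\rho(B_j)\subseteq U_j$, then $\rho$ is a unit of $U_j$.
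\end{lemma}

\begin{proof}
The ideal $\{u\in U_j\mid u\rho\in U_j\}$ is nonzero, Poisson and $\hf_j$-stable. Its contraction to $B_j$ meets $S_j$, by Corollary \ref{eigen2}. So it contains $1$. For the last assertion, apply this to both $\rho$ and $\rho^{-1}$.
\end{proof}

\begin{lemma}\label{shape}
For $j\ge1$, there is an element $Y$ with $V_j=U_{j-1}[Y]$ and $\hf_jY\subseteq\KK Y$ that has the following properties.

{\rm(a)} If $n:=[F_j:F_{j-1}]$ is finite, then either $Y=0$, or $n\partial_Y=\partial_c$ on $F_{j-1}$ for some unit $c$ of $U_{j-1}$.

{\rm(b)} If $x_j$ is transcendental over $F_{j-1}$, then $V_j=U_{j-1}[Y;\sig_j,\de']_p$ with $[\sig_j,\de']=0$.
\end{lemma}

\begin{proof}
(a) Traces commute with the derivations of $F_j$ that preserve $F_{j-1}$. Put $\rho:=\Tr(x_j)/n$ and $Y:=x_j-\rho$. For $a\in B_{j-1}$, write $\{x_j,a\}=\alpha x_j+\beta$ with $\alpha,\beta\in B_{j-1}$. Then $\{\rho,a\}=\alpha\rho+\beta$ and $\{Y,a\}=\alpha Y$. Also, $\hf_j$ acts on $\rho$ and $Y$ by the same scalars as on $x_j$. Lemma \ref{denom} gives $\rho\in U_{j-1}$. If $Y\ne0$, its norm $c$ is an $\hf_{j-1}$-eigenvector with $\partial_c(a)=n\alpha$. So $c$ is a unit, by the same lemma.

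(b) If $\la_j=0$, take $Y=x_j$. Otherwise, write $\de_j=H_{d_j}-d_j\sig_j$ as in Proposition \ref{inner}. If $\theta\in\hf_j$ and $\theta(x_j)=\nu x_j$, then $[\theta,\de_j]=\nu\de_j$. The uniqueness in Proposition \ref{inner}, applied to $\nu\de_j$, gives $\theta(d_j)=\nu d_j$. Since also $\sig_j(d_j)=\la_jd_j$, Lemma \ref{denom} gives $d_j\in U_{j-1}$. Take $Y=x_j-d_j$ and $\de'=0$.
\end{proof}

\subsection{Euler valuations}
Given a valuation on $F_j$, let $E$ be the derivation of $\gr F_j$ that acts in degree $i$ as multiplication by $i$.

\begin{definition}
An \emph{Euler valuation} on $F_j$ is a Poisson valuation $v$ with the following two properties.
\begin{enumerate}
\item[(E1)] The members of $\hf_j$ have order $\ge0$, and every derivation of $F_j$ has order bounded below.
\item[(E2)] There are a homogeneous $\hf_j$-eigenvector $e\in\gr F_j$, a derivation $\theta\in\hf_j$ and a scalar $\ka\in\KK^*$ such that $\partial_e=\theta+\ka E$ on $\gr F_j$.
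\end{enumerate}
Let $V$ be $V_j$ or $U_j$. A $\ZZ$-grading of $V$ \emph{defines} $v$ if the product, the bracket and $\hf_j$ have degree zero, and every nonzero homogeneous element of degree $i$ has value $i$.
\end{definition}

If a grading defines $v$, then $v(f)$ is the lowest degree occurring in $f$. Taking initial forms identifies the algebra of homogeneous fractions of $V$ with $\gr F_j$. We then also write $E$ for the grading derivation of $V$ and for its extension to $F_j$. The homogeneous fraction $y$ corresponding to $e$ is an $\hf_j$-eigenvector, and
\begin{equation}\label{lift}
\partial_y=\theta+\ka E\qquad\text{on }F_j .
\end{equation}
When $V=U_j$, Lemma \ref{denom} shows that $y$ is a unit of $U_j$. Recall also that units of a $\ZZ$-graded domain are homogeneous.

\begin{proposition}\label{graded}
Every Euler valuation on $F_j$ is defined by a grading of $U_j$.
\end{proposition}

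\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $v$ be an Euler valuation on $F_j$, with data $(e,\theta,\ka)$.

\smallskip
\emph{Step 1: It suffices to grade $V_j$.} Suppose that a grading of $V_j$ defines $v$, and let $c\in S_j$. Each prime of $V_j$ minimal over $c$ is the center of the valuation $w$ of a height one prime of $\Bbar_j$ containing $c$. By Lemma \ref{quasi}, $w$ is Poisson. Also, $\theta$ has $w$-order $\ge0$, because $c$ is a $\theta$-eigenvector. By \eqref{lift}, $E$ has $w$-order $\ge0$. So $\sqrt{V_jc}$ is $E$-stable, that is, graded. Hence $c$ divides a power of its highest component, and so $c$ is homogeneous. The grading therefore extends to $U_j$.

\smallskip
\emph{Step 2: Norms.} Let $L'\subseteq L$ be the quotient fields of $\gr F_{j-1}\subseteq\gr F_j$. Algebraically independent initial forms lift to algebraically independent elements. Hence the transcendence degree of $L/L'$ is at most that of $F_j/F_{j-1}$. Every derivation of $F_{j-1}$ extends to $F_j$, so its order is bounded below.

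Suppose that $\hf_{j-1}$ acts on $F_{j-1}$ with order $\ge0$. Let $e_0\in L^*$ be algebraic of degree $\ell$ over $L'$, and extend $\hf_{j-1}$ uniquely to $L'(e_0)$. Suppose further that $e_0$ is an eigenvector for $E$ and $\hf_{j-1}$, and that $\partial_{e_0}=\theta_0+\ka E$ on $L'$, with $\theta_0\in\hf_{j-1}$. Let $e'\in L'$ be the norm of $e_0$.

For a derivation $D$ of $L'(e_0)$ that preserves $L'$, we have $D(e')/e'=\Tr(D(e_0)/e_0)$. Apply this to $E$, to $\hf_{j-1}$, and to $H_a$ for $a\in L'$. We find that $e'$ is an eigenvector for $\hf_{j-1}$ and $E$, hence a homogeneous element of $\gr F_{j-1}$, and that $\partial_{e'}=\ell\theta_0+\ell\ka E$. So $v|_{F_{j-1}}$ is an Euler valuation. By induction, it is defined by a grading of $U_{j-1}$. We obtain an $\hf_{j-1}$-eigenvector $y'$, corresponding to $e'$, which is a unit of $U_{j-1}$ and satisfies
\begin{equation}\label{yprime}
\partial_{y'}=\ell\theta_0+\ell\ka E\qquad\text{on }U_{j-1}.
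\end{equation}
In this situation, we put
$$\Xi_0:=(\partial_{y'}-\ell\theta)/(\ell\ka).$$
This is a Poisson derivation of $V_j$. It has order $\ge0$, and it commutes with $\hf_j$.

For the rest of the proof, $Y$ is as in Lemma \ref{shape}.

\smallskip
\emph{Step 3: The algebraic case.} Suppose that $n=[F_j:F_{j-1}]$ is finite. Apply Step 2 with $e_0=e$ and $\theta_0=\theta|_{B_{j-1}}$. Then $\Xi_0$ is the grading derivation on $U_{j-1}$. The derivation it induces on $L$ agrees with $E$ on $L'$, and hence everywhere. So any $\Xi_0$-eigenvector $f$ has eigenvalue $v(f)$.

If $Y\ne0$ and $c$ is as in Lemma \ref{shape}(a), then
$$\partial_{y'}(Y)/Y=\partial_{y'}(c)/(nc).$$
This is a scalar by \eqref{yprime}, since the unit $c$ is an eigenvector for $E$ and $\theta_0$. Thus $Y$ is a $\Xi_0$-eigenvector. The eigenspaces of $\Xi_0$ now form a grading of $V_j$ that defines $v$.

\smallskip
\emph{Step 4: The transcendental case; restriction of $v$.} Suppose that $F_j=F_{j-1}(Y)$ is transcendental over $F_{j-1}$. By (E1), there is a least $r\in\ZZ$ such that $\partial/\partial Y$ has order $\ge-r$. Then $\partial/\partial Y$ induces a nonzero derivation $\Delta$ of $\gr F_j$ of degree $-r$. It is locally nilpotent on the algebra spanned by the initial forms of elements of $F_{j-1}[Y]$, and this algebra has quotient field $L$. Consequently,
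$$L=L_0(t),\qquad L_0:=\ker\Delta\supseteq L',\qquad\Delta(t)=1,$$
where $t$ is homogeneous of degree $r$ and transcendental over $L_0$. So $L_0$ is algebraic over $L'$. Any derivation of $L$ that maps $L'$ into $L_0$ therefore preserves $L_0$. In particular, $L_0$ is a Poisson subfield, stable under $E$ and $\hf_j$.

For $a\in F_{j-1}$, we have $[\partial/\partial Y,\{-,a\}]=\sig_j(a)\,\partial/\partial Y$. By the minimality of $r$, it follows that $\sig_j$ has order $\ge0$. Thus $\sig_j$ acts on $L'$, and hence on $L_0$. Passing to $\gr F_j$ gives $\Delta\{t,a\}=\sig_j(a)$ for $a\in L'$. Since $L_0$ is algebraic over $L'$, we conclude that
$$\{t,a\}\in\sig_j(a)t+L_0\qquad\forall\,a\in L_0 .$$
Similarly, if $\theta'\in\hf_j$ and $\theta'(Y)=\nu'Y$, then $\theta'(t)\in\nu't+L_0$. Write $\theta(Y)=\nu Y$.

Expand $e=e_0t^n+[\text{lower powers of }t]$, with $e_0\in L_0^*$ and $n\in\ZZ$. Comparing leading coefficients shows that $e_0$ is an eigenvector for $E$ and $\hf_j$. Now evaluate the identity $\partial_e=\theta+\ka E$ on $L_0$ and on $t$, and again compare leading coefficients. This gives
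$$\partial_{e_0}=\theta-n\sig_j+\ka E\ \text{ on }L_0,\qquad\sig_j(e_0)=-(\nu+\ka r)e_0 .$$
So Step 2 applies, with $\theta_0=\theta|_{B_{j-1}}-n\sig_j$. The unit $y'$ that it provides satisfies $\sig_j(y')=-\ell(\nu+\ka r)y'$.

\smallskip
\emph{Step 5: The transcendental case; extension of the grading.} By Lemmas \ref{extend} and \ref{shape}(b), $\sig_j$ extends to a Poisson derivation $\tau$ of $V_j$ with $\tau(Y)=0$. Put
$$\Xi:=\Xi_0+(n/\ka)\tau .$$
This Poisson derivation commutes with $\tau$ and $\hf_j$. By \eqref{yprime}, it is the grading derivation on $U_{j-1}$. Moreover,
$$\partial_{y'}(Y)=\ell(\nu+\ka r)Y-\de'(y')/y',$$
so that $\Xi(Y)\in rY+U_{j-1}$. Hence $\Xi$ is locally finite. Its generalized eigenspaces form a $\ZZ$-grading of $V_j$ that extends the grading of $U_{j-1}$, and for which the product, the bracket, $\tau$ and $\hf_j$ have degree zero. The degree $r$ component $Y_1$ of $Y$ satisfies
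$$Y_1\in Y+U_{j-1},\qquad\tau(Y_1)=0,\qquad\Xi_0(Y_1)=rY_1+b,$$
where $b\in U_{j-1}$ is homogeneous of degree $r$.

Since $\partial Y_1/\partial Y=1$, we have $v(Y_1)\le r$. Suppose that $v(Y_1)<r$, and put $z:=\ini(Y_1)$. Then $\Delta(z)=0$, so $z\in L_0$. Also, $\Xi_0(z)=rz$. For $a\in U_{j-1}$ homogeneous of degree $i$, the element $\{Y_1,a\}-\sig_j(a)Y_1$ lies in $U_{j-1}$ and is homogeneous of degree $r+i$. Therefore $\partial_z=\sig_j$ on $L'$, and hence on $L_0$. In particular, $\sig_j(z)=0$. But $E=\Xi_0+(n/\ka)\sig_j$ on $L'$, and hence on $L_0$. So $E(z)=rz$, which contradicts $v(Y_1)<r$.

Thus $v(Y_1)=r$ and $\Delta(\ini(Y_1))=1$, so $\ini(Y_1)$ is transcendental over $L'$. It follows that $v(\sum a_iY_1^i)=\min_i(v(a_i)+ir)$ for $a_i\in U_{j-1}$. Hence the grading of $V_j$ defines $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onepole}]
Let $v_1$ and $v_2$ be poles of $d$. By Lemma \ref{pole}, each is an Euler valuation on $F_m$, with data $(\ini(d),\sig,\la)$. By Proposition \ref{graded}, they are defined by gradings of $U_m$, with grading derivations $E_1$ and $E_2$. We have $d\in U_m$ by Lemma \ref{denom}.

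Let $y_i$ be the lowest $E_i$-component of $d$. By \eqref{lift} and the comment following it, $y_i$ is a unit, and
$$\partial_{y_i}=\sig+\la E_i,\qquad\sig(y_i)=\la y_i,\qquad v_i(y_i)=-1 .$$
Being units, $y_1$ and $y_2$ are homogeneous for both gradings. So $E_1$ commutes with $\partial_{y_2}$ as well as with $\sig$, and hence with $E_2$. Thus $U_m$ is bigraded, and $y_1$ and $y_2$ are bihomogeneous components of $d$. In particular, $v_1(y_2)\ge-1$ and $v_2(y_1)\ge-1$. On the other hand,
$$\la\bigl(1+v_1(y_2)\bigr)=\frac{\{y_1,y_2\}}{y_1y_2}=-\la\bigl(1+v_2(y_1)\bigr).$$
Therefore $v_1(y_2)=v_2(y_1)=-1$. Both $y_i$ are then the component of $d$ of bidegree $(-1,-1)$. Hence $E_1=E_2$, and $v_1=v_2$.
\end{proof}

\section{Quasinormal separation in Poisson polynomial extensions}\label{sec.step}

We can now pass from a coefficient algebra to a Poisson polynomial extension. The following theorem plays the role of \cite[Theorem 5.8]{GL2}.

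\begin{theorem}\label{step}
Let $A$ be an affine Poisson algebra with quasinormal separation. Let $R=A[X;\sig,\de]_p$, where $\sig$ is locally finite and $[\sig,\de]=\la\de+\mu\sig$ with $\la,\mu\in\KK$. Assume one of the following.
\begin{enumerate}
\item[\rm(i)] $\de$ is locally finite.
\item[\rm(ii)] $\la\ne0$ and $\mu=0$. Moreover, for every Poisson prime $P_0$ of $A$ stable under $\sig$ and $\de$, the element $d\in\Fract(A/P_0)$ of Proposition \ref{inner} has at most one pole.
\end{enumerate}
Then $R$ has quasinormal separation.
\end{theorem}

\begin{proof}
Suppose first that (i) holds and $\la\ne0$. Replacing $X$ by $X-\mu/\la$ replaces $\de$ by $\de'=\de+(\mu/\la)\sig$, and $[\sig,\de']=\la\de'$. For $a\in A$, the elements $\de^i\sig^j(a)$ span a finite-dimensional space stable under $\sig$ and $\de$. On this space, the last relation forces $\de'$ to be nilpotent. By Lemma \ref{nilpole}, we are in case (ii). So it remains to treat case (i) with $\la=0$, and case (ii).

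Let $h$ be the locally finite Poisson derivation of $R$ given by Lemma \ref{extend}. By Theorem \ref{reduction}, it suffices to consider $h$-stable Poisson primes $P\subsetneq Q$. Their contractions to $A$ are stable under $\sig$, and hence under $\de$. After factoring out $R(P\cap A)$, we may assume that $A$ is a domain and $P\cap A=0$. Put $F:=\Fract A$ and $Q_0:=Q\cap A$. If $Q_0=0$, then $P=0$, because $F[X]$ has dimension one.

\smallskip
\emph{Case {\rm(i)}, with $\la=0$.} By Corollary \ref{eigen2} and Lemma \ref{eigen}, every nonzero Poisson ideal of $A$ stable under $\sig$ and $\de$ contains a quasinormal element $c$ of $A$ that is an eigenvector for both. The primes minimal over such a $c$ are Poisson and stable under $\sig$ and $\de$, so they generate Poisson primes of $R$. Thus $c$ is quasinormal in $R$. If $Q_0\ne0$, we take $c\in Q_0$. Then $c\notin P$, and we are done.

Suppose that $Q_0=0$. Let $n$ be the least degree of a nonzero element of $Q$. Let $I$ be the ideal of $A$ formed by the $X^n$-coefficients of the elements of $Q$ of degree $\le n$. The derivations $H_b$ (for $b\in A$), $h$ and $H_X-Xh$ preserve $Q$ and do not raise degrees. They transform an $X^n$-coefficient $a$ into
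$$\{b,a\}-n\sig(b)a,\qquad\sig(a),\qquad\de(a)+n\mu a,$$
respectively. So $I$ is Poisson and stable under $\sig$ and $\de$.

Choose $c\in I$ as above, and $f\in Q$ of degree $n$ with leading coefficient $c$. Then $f$ generates $QF[X]$. A prime minimal over $Rf$ has height one. So it is either $Q$, or $R\pf$ for a height one prime $\pf$ of $A$ containing $c$. All these primes are Poisson, so $f$ is quasinormal.

\smallskip
\emph{Case {\rm(ii)}.} We use the notation of Section \ref{sec.constr}. On $F[X]=F[Y]$, we have $Yh-H_Y=\la Y^2\,\partial/\partial Y$. So the only nonzero $h$-stable Poisson prime of $F[X]$ is $YF[X]$ (cf.\ \cite[Proposition 1.3]{GL1}). Let $\cf$ be the conductor of $A$. There are three possibilities.

If $P\ne0$, then $P=R\cap YF[X]$, so $R/P\cong A[d]$, and $Q_0\ne0$. By Corollary \ref{eigen2}, $Q_0$ contains a quasinormal $\sig$-eigenvector of $A$. This element is quasinormal in $R/P$ by Proposition \ref{construct}(c).

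If $P=0$ and $Q_0\ne0$, put $\af:=\cf Q_0$. This is a nonzero Poisson ideal of $\Abar$'s subalgebra $A$, contained in $Q_0$ and stable under $\sig$ and $\de$. It is also an ideal of $\Abar$. Choose a quasinormal $\sig$-eigenvector $a\in\af$. By Proposition \ref{construct}(a),(b), the element $a(X-d)^s$ lies in $\af[X]\subseteq Q$ and is quasinormal in $R$.

Finally, let $P=0$ and $Q_0=0$, so that $Q=R\cap YF[X]$. If $d$ has a pole $\qf$, choose a quasinormal $\sig$-eigenvector $a\in\cf\cap\qf$. Then $s>0$, and Proposition \ref{construct} shows that $aY^s$ is a quasinormal element of $R$ lying in $Q$. If $d$ has no pole, then $d\in\Abar$. Choose a quasinormal $\sig$-eigenvector $a\in\cf$. Then $aY\in Q$. By Proposition \ref{construct}(b) and \eqref{dY}, both $\partial_a$ and $\partial_Y$ preserve $\Abar[X]$. So $aY$ is quasinormal.
\end{proof}

\section{Proof of the Main Theorem}\label{sec.main}

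Now $\KK$ is any field of characteristic zero. We prove a statement in which the two kinds of hypotheses may be mixed, and in which the generators may satisfy relations.

\begin{theorem}\label{general}
Let $R$ be a Poisson algebra generated by $x_1,\dots,x_N$, such that each $R_k:=\KK[x_1,\dots,x_k]$ is a Poisson subalgebra. For each $k$, let $h_k$ be a locally finite Poisson derivation of $R_k$ with $h_k(x_k)=\la_kx_k-\mu_k$, where $\la_k,\mu_k\in\KK$. Suppose that $R_{k-1}$ is stable under $h_k$ and under
$$\de_k:a\longmapsto\{x_k,a\}-h_k(a)x_k .$$
Assume that, for each $k$, one of the following holds.
\begin{enumerate}
\item[\rm(i)] $\de_k$ is locally finite on $R_{k-1}$.
\item[\rm(ii)] $\la_k\ne0$, and for all $j\le k$ the derivation $h_j$ is diagonal and $\mu_j=0$.
\end{enumerate}
Then every saturated chain in $\Pspec R$ is saturated in $\Spec R$. Consequently, $\Pspec R$ is catenary, and heights in $\Pspec R$ agree with heights in $\Spec R$.
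\end{theorem}

\begin{proof}
Assume first that $\KK$ is algebraically closed. We show by induction on $k$ that $R_k$ has quasinormal separation. This is clear for $R_0=\KK$.

Put $\sig_k:=h_k|_{R_{k-1}}$. The Jacobi identity shows that $\de_k$ is a Poisson $\sig_k$-derivation of $R_{k-1}$ (cf.\ \cite[Proposition 1.9]{GL1}). Applying $h_k$ to the definition of $\de_k$ gives $[\sig_k,\de_k]=\la_k\de_k+\mu_k\sig_k$. As $R_k$ is a Poisson factor algebra of $R_{k-1}[X;\sig_k,\de_k]_p$, it suffices to check the hypotheses of Theorem \ref{step}. In case (i) they hold.

In case (ii), let $P_0$ be a Poisson prime of $R_{k-1}$ stable under $\sig_k$ and $\de_k$, and put $B:=R_{k-1}/P_0$. For $j<k$, the image $B_j$ of $R_j$ has quasinormal separation by induction. Suppose that the image of $x_j$ is transcendental over $B_{j-1}$. For $a\in P_0\cap R_{j-1}$, the relation $\sig_j(a)x_j+\de_j(a)\in P_0$ then forces $\sig_j(a),\de_j(a)\in P_0$. So $\sig_j$ and $\de_j$ descend to $B_{j-1}$. Thus $B$ satisfies the assumptions of \S\ref{tower}, and Theorem \ref{onepole} gives condition (ii) of Theorem \ref{step}. This completes the induction.

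For general $\KK$, the algebra $R':=R\otimes_\KK\overline\KK$ satisfies the same hypotheses, and it is integral and flat over $R$. Let $P\subsetneq Q$ be adjacent in $\Pspec R$. Choose a prime $Q'$ minimal over $QR'$, and a prime $P'\subseteq Q'$ minimal over $PR'$. These primes are Poisson, and they contract to $Q$ and $P$ by going down. Theorem \ref{heightone} gives a Poisson prime $P''$ with $P'\subset P''\subseteq Q'$ and $\dim R'/P''=\dim R'/P'-1$. Its contraction is a Poisson prime that properly contains $P$ and lies in $Q$, so it equals $Q$. Hence $\hgt(Q/P)=1$.

The remaining assertions follow because $\Spec R$ is catenary and the minimal primes of $R$ are Poisson.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $h_1=0$. For $k\ge2$, write $[\sig_k,\de_k]=\la_k\de_k+\mu_k\sig_k$, with $\mu_k=0$ in case (a). Let $h_k$ be the extension of $\sig_k$ to $R_k$ given by Lemma \ref{extend}; it is locally finite. In case (b), condition (i) of Theorem \ref{general} holds for every $k$. In case (a), condition (i) holds when $k=1$ or $\la_k=0$, and condition (ii) holds otherwise.
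\end{proof}

Theorem \ref{general} applies to all the algebras of \cite[Theorem 1.10]{GL1}. So the catenarity statement of \cite[Theorem 6.2]{GL2} remains true when its local nilpotence hypothesis is deleted. That theorem also gives separation by Poisson-normal elements. This stronger property can fail for the algebras of Theorem \ref{general}.

\begin{example}\label{ex.cusp}
Give $\KK[t,X]$ the bracket $\{X,t\}=t(X-t)$, and let $R$ be the Poisson subalgebra generated by $t^2$, $t^3$ and $X$. Theorem \ref{general} applies, with $h_1=h_2=0$ and $h_3=t\frac{\partial}{\partial t}+X\frac{\partial}{\partial X}$. Here $\de_3=-t^2\frac{\partial}{\partial t}$ is not locally finite.

A nonzero Poisson-normal element $c$ of $R$ is Poisson-normal in $\KK[t,X]$. So it is a scalar multiple of $t^n(X-t)^s$ for some $n,s\ge0$. Then $\partial_c(X)=-nX+(n+s)t$, which lies in $R$ only if $n=s=0$. Thus the Poisson prime $(t^2,t^3)$ contains no nonzero Poisson-normal element.
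\end{example}

\begin{remark}
One case remains open. We do not know whether ``diagonal'' can be weakened to ``locally finite'' in Theorem \ref{main}(a). Part (b) shows that it can when all the $\de_k$ are locally finite. Diagonality enters our argument only through Theorem \ref{onepole}.
\end{remark}

\end{document}
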